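\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\title{On recoloring of graphs via DP-coloring of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Studying how fast one coloring of an $n$-vertex graph can be turned into another by recoloring one vertex at a time, Cambie, Cames van Batenburg, and Cranston proved that $n+2\mu$ steps suffice for list colorings, and $n+2\tau$ steps for DP-colorings, if every vertex $v$ has at least $\deg(v)+2$ colors. Here $\mu$ is the matching number and $\tau$ is the vertex cover number. They removed the factor $2$ for lists of size $2\deg(v)+1$, and a recent construction of Cames van Batenburg shows that it cannot always be removed. We determine exactly how long the lists must be for the bounds $n+\mu$ and $n+\tau$: the answer is $\max\{\deg(v)+2,\,2\deg(v)-1\}$. For ordinary colorings with $k\geq\Delta+2$ colors, the bound $n+\mu$ holds for all graphs of maximum degree $\Delta$ if and only if $k\geq 2\Delta-1$. We also prove that the factor $2$ in $n+2\tau$ is best possible. The proofs encode a pair of colorings of a graph in a DP-cover of the multigraph obtained by doubling its edges.
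\end{abstract}

\section{Introduction}

All graphs below are finite and simple, while multigraphs are allowed to have parallel edges. For a graph $G$, we write $n$ for the number of vertices, $\Delta(G)$ for the maximum degree, $\mu(G)$ for the size of a largest matching, and $\tau(G)$ for the size of a smallest vertex cover. By $G^2$ we mean the multigraph obtained from $G$ by doubling every edge. We let $[k]:=\{1,\ldots,k\}$.

A \emph{step} changes the color of one vertex in a proper coloring so that the coloring stays proper. The \emph{distance} between two colorings is the least number of steps that turn one into the other. Let $D_k(G)$ be the largest distance between two proper $k$-colorings of $G$. Jerrum~\cite{Je} observed that $D_k(G)$ is finite for $k\geq\Delta(G)+2$, and Cereceda~\cite{Ce} proved that in this case $D_k(G)=O(n\Delta(G))$. The best known bounds are linear in $n$. They extend to list colorings and to the DP-colorings (or correspondence colorings) of Dvo\v r\'ak and Postle~\cite{DP}. We need the latter notion in the multigraph form due to Bernshteyn, Kostochka, and Pron~\cite{BKP}.

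\begin{defn}\label{cover}
A \emph{cover} $(L,H)$ of a multigraph $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into cliques $L(v)$, $v\in V(G)$, called \emph{lists}. If distinct vertices $u$ and $v$ are joined by $j\geq 0$ edges of $G$, then the edges of $H$ between $L(u)$ and $L(v)$ must be a union of $j$ matchings. Two colors in different lists \emph{conflict} if they are adjacent in $H$. A \emph{coloring} chooses one color from each list so that no two chosen colors conflict. The cover is \emph{$k$-fold} if all lists have size $k$.
\end{defn}

An ordinary list assignment gives a cover in which equal colors at adjacent vertices conflict. We call it a \emph{list cover} and keep the usual names for its colors. Steps and distances are defined for every cover as above, and $D(L,H)$ denotes the largest distance between two colorings.

\begin{theo}[Cambie, Cames van Batenburg, and Cranston~\cite{CCC}]\label{old}
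Let $(L,H)$ be a cover of a graph $G$.
\begin{enumerate}
\item[(a)] If $|L(v)|\geq\deg(v)+2$ for all $v$, then $D(L,H)\leq n+2\tau(G)$.
\item[(b)] If $|L(v)|\geq2\deg(v)+1$ for all $v$, then $D(L,H)\leq n+\tau(G)$.
\end{enumerate}
For list covers, both statements hold with $\mu(G)$ in place of $\tau(G)$.
\end{theo}

For every graph, the bounds $n+\tau(G)$ and $n+\mu(G)$ are attained by a suitable cover and list cover, respectively~\cite{CCC}. It was conjectured in~\cite{CCC} that they hold already under the assumption of (a). For subcubic graphs this was confirmed in~\cite{CCC} for $n+\tau(G)$ and by De Meyer~\cite{DM} for $n+\mu(G)$. De Meyer also proved the list version for complete multipartite graphs. Recently, however, Cames van Batenburg~\cite{CvB} constructed graphs with $D_{\Delta(G)+2}(G)\geq n+\frac32\mu(G)-2$, as well as regular counterexamples.

This leaves two basic questions. How long must the lists be for the conjectured bounds to hold? And what is the right factor in Theorem~\ref{old}(a)? We answer the first question exactly, for DP-colorings, list colorings, and ordinary colorings. We answer the second for DP-colorings: the factor is $2$. For list colorings we do not determine the factor, which remains between $3/2$ and $2$.

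In the multigraph covers of~\cite{BKP}, a vertex which forbids several colors at a neighbor is joined to it by several edges. While $v$ waits on an auxiliary color, a neighbor that passes from its initial color to its final color forbids two colors at $v$. So a short recoloring sequence yields a DP-coloring of a submultigraph of $G^2$, and the relevant degree of $v$ is $2\deg(v)$. We do not invoke the characterization of DP-degree-colorable multigraphs proved in~\cite{BKP}, but two features of our proofs resemble mechanisms behind it. A vertex with a list of about degree size can be stuck only if its edges forbid colors almost without overlap; this drives our upper bound. Cliques with identical lists are obstructions to coloring; this gives the factor $2$.

Section~2 describes the passage to $G^2$, gives a first example, and states the results. Sections~3 and~4 contain the proofs of the two main theorems, and Section~5 treats ordinary colorings. A standard estimate for affine planes is proved in the appendix.

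\section{Definitions and the main results}

Let $(L,H)$ be a cover of a graph $G$, and let $\alpha$ and $\beta$ be colorings with $\alpha(v)\neq\beta(v)$ for all $v$.

\begin{defn}\label{double}
The \emph{doubled cover} $(L^*,H^*)$ is obtained from $(L,H)$ by identifying, for each vertex $v$, the colors $\alpha(v)$ and $\beta(v)$ into one color $v^*$.
\end{defn}

For $uv\in E(G)$, the edges of $H^*$ between $L^*(u)$ and $L^*(v)$ form a bipartite graph of maximum degree at most $2$, which is a union of two matchings. Hence $(L^*,H^*)$ is a cover of $G^2$.

\begin{defn}\label{sched}
Consider a sequence of steps from $\alpha$ to $\beta$, numbered $1,2,\ldots$. Let $t^-(v)$ and $t^+(v)$ be the first and the last step that recolors $v$, and let $I(v):=[t^-(v),t^+(v)]$. If $v$ is recolored exactly once, then $v$ \emph{jumps}, and we let $p(v):=v^*$. If $v$ is recolored exactly twice, then $v$ \emph{parks}, and $p(v)$ is its color between these two steps; note that this color is neither $\alpha(v)$ nor $\beta(v)$. The multigraph $M\subseteq G^2$ consists of the vertices that jump or park and of all edges $uv$ of $G^2$ between them with $I(u)\cap I(v)\neq\emptyset$.
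\end{defn}

\begin{lemma}\label{timing}
For every sequence of steps from $\alpha$ to $\beta$, the following hold.
\begin{enumerate}
\item[(a)] The map $p$ is a coloring of $M$; that is, $p(u)p(v)\notin E(H^*)$ whenever $uv\in E(M)$.
\item[(b)] If $\beta(u)$ conflicts with $\alpha(v)$, then $t^-(v)<t^+(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $uv\in E(M)$. A step recolors only one vertex, so we may assume that $t^-(v)<t^-(u)<t^+(v)$. Then $v$ parks, and it has color $p(v)$ both just before and just after step $t^-(u)$. Thus $p(v)$ conflicts neither with $\alpha(u)$ nor with the second color of $u$. This second color is $\beta(u)$ if $u$ jumps and $p(u)$ if $u$ parks, which proves (a). For (b), note that after step $t^+(u)$ the vertex $u$ has color $\beta(u)$, so $v$ cannot have color $\alpha(v)$ at that moment.
\end{proof}

Call $uv$ a \emph{swap edge} if $\alpha(u)$ conflicts with $\beta(v)$ and $\beta(u)$ conflicts with $\alpha(v)$. By Lemma~\ref{timing}(b), the intervals of the ends of a swap edge intersect. In particular, the ends do not both jump. Therefore, if $G$ has a perfect matching of swap edges, then at least $3n/2$ steps are needed, and
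\begin{equation}\label{tight}
\parbox{0.8\textwidth}{in a sequence of exactly $3n/2$ steps, one end of each edge of this matching jumps and the other end parks.}
\end{equation}

The simplest reason for $M$ to have no coloring is that the double edges at one vertex exhaust its list.

\begin{lemma}\label{trap}
Let $(L,H)$ be a list cover. Suppose that neighbors $x_1,\ldots,x_j$ of a vertex $u$ jump in this order, that $\beta(x_1)=\alpha(u)$ and $\alpha(x_j)=\beta(u)$, and that every color in $L(u)$ equals some $\alpha(x_i)$ or $\beta(x_i)$. Then $u$ is recolored at least three times.
\end{lemma}
\begin{proof}
By Lemma~\ref{timing}(b), all $x_i$ jump strictly between $t^-(u)$ and $t^+(u)$. So $u$ does not jump. If $u$ parks, then it is adjacent in $M$ to every $x_i$, and $p(u)$ conflicts with some $x_i^*$, contrary to Lemma~\ref{timing}(a).
\end{proof}

\begin{lemma}\label{example}
For every $d\geq4$ there are a bipartite graph $G$ and a set $U$ of its vertices of degree $d$ with the following property. There are list covers with $|L(u)|=2d-2$ for $u\in U$, with all other lists arbitrarily large, and with $D(L,H)>n+\mu(G)=n+\tau(G)$.
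\end{lemma}
\begin{proof}
Take disjoint edges $y_iz_i$, $i\in[2d-3]$, with $\alpha(y_i)=\beta(z_i)=2i-1$ and $\beta(y_i)=\alpha(z_i)=2i$. Let $Y$ and $Z$ be the sets of all $y_i$ and of all $z_i$. For every sequence $x_1,\ldots,x_{d-1}$ of distinct vertices that lie all in $Y$ or all in $Z$, add a vertex $u\in U$ adjacent to $x_1,\ldots,x_{d-1}$, and a vertex $u'$ adjacent only to $u$. Let
\[
\alpha(u)=\beta(u'):=\beta(x_1),\qquad \beta(u)=\alpha(u'):=\alpha(x_{d-1}),
\]
and let $L(u)$ consist of the $2d-2$ distinct colors $\alpha(x_i)$, $\beta(x_i)$. Every other vertex $v$ gets any list containing $\alpha(v)$ and $\beta(v)$. Both colorings are proper, $G$ is bipartite, and the edges $y_iz_i$ and $uu'$ form a perfect matching of swap edges. So $\mu(G)=\tau(G)=n/2$.

Suppose that $3n/2$ steps suffice. By~\eqref{tight}, $2d-3$ vertices of $Y\cup Z$ jump, and $d-1$ of them lie all in $Y$ or all in $Z$. List these in the order in which they jump. By Lemma~\ref{trap}, the corresponding $u\in U$ is recolored at least three times, contrary to~\eqref{tight}.
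\end{proof}

Our first main result says that one more color is always enough.

\begin{theo}\label{main}
Let $(L,H)$ be a cover of a graph $G$ such that
\begin{equation}\label{rich}
|L(v)|\geq\max\{\deg(v)+2,\ 2\deg(v)-1\}\quad\text{for all }v\in V(G).
\end{equation}
Then $D(L,H)\leq n+\tau(G)$. If $(L,H)$ is a list cover, then $D(L,H)\leq n+\mu(G)$.
\end{theo}

Condition~\eqref{rich} cannot be weakened for any degree $d\geq1$. For $d\geq4$ this is Lemma~\ref{example}. For $d\leq3$ the condition asks for $d+2$ colors, and no step can be made in a $(d+1)$-coloring of $K_{d+1}$. Note that Theorem~\ref{main} contains the results of~\cite{CCC,DM} on subcubic graphs.

Our second main result concerns shorter lists.

\begin{theo}\label{two}
Let $m$ be a positive integer and let $\varepsilon>0$. There are graphs $G$, with $\mu(G)=\tau(G)$ arbitrarily large, that have a $k$-fold cover $(L,H)$ such that
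\[
k\geq\max\Big\{\Delta(G)+2,\ \Big(1+\frac1m-\varepsilon\Big)\Delta(G)\Big\}
\]
and
\[
D(L,H)\geq n+\Big(2-\frac1{m+1}-\varepsilon\Big)\tau(G).
\]
\end{theo}

Taking $m$ large, we see that the factor $2$ in the bound $n+2\tau(G)$ is best possible. This holds even for $(\Delta(G)+2)$-fold covers, since deleting colors that two colorings do not use cannot decrease their distance. Taking $m=1$, we see that the factor is still at least $3/2-\varepsilon$ for lists of size $(2-\varepsilon)\Delta(G)$, although it equals $1$ for lists of size $2\Delta(G)-1$. The graphs in Theorem~\ref{two} are complete multipartite, so by~\cite{DM} their list covers with lists of the same size satisfy $D(L,H)\leq n+\mu(G)$.

For ordinary colorings we obtain the following dichotomy.

\begin{corl}\label{ordinary}
Let $\Delta\geq1$ and $k\geq\Delta+2$.
\begin{enumerate}
\item[(a)] If $k\geq2\Delta-1$, then $D_k(G)\leq n+\mu(G)$ for every graph $G$ of maximum degree $\Delta$. Equality holds if $G$ is connected and $n\neq2\Delta$.
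\item[(b)] If $k\leq2\Delta-2$, then for some $\varepsilon>0$ there are infinitely many connected $\Delta$-regular graphs $G$ with $D_k(G)\geq(3/2+\varepsilon)n>n+\mu(G)$.
\end{enumerate}
\end{corl}

In particular, the bound $D_{\Delta+2}(G)\leq n+\mu(G)$ holds for all $\Delta$-regular graphs if and only if $\Delta\leq3$. The first regular counterexamples are due to~\cite{CvB}; the point of (b) is that it covers every pair $(\Delta,k)$ not covered by (a).

\section{Proof of Theorem~\ref{main}}

Throughout this section, $(L,H)$ satisfies~\eqref{rich}, and $\alpha$ and $\beta$ are arbitrary colorings. Since $|L(v)|\geq\deg(v)+2$, in any coloring any given vertex can be recolored.

We follow~\cite{CCC} in working from both ends. A set $X\subseteq V(G)$ can be \emph{settled in $t$ steps} if $\alpha$ and $\beta$ can be changed, in at most $t$ steps altogether, into colorings $\alpha'$ and $\beta'$ that agree on $X$. In this case, delete $X$ and all colors that conflict with a color of $\alpha'(X)$. A vertex that loses $j$ neighbors loses at most $j$ colors. So we get a cover $(L',H')$ of $G-X$ that again satisfies~\eqref{rich}, and it is a list cover if $(L,H)$ is. Since steps are reversible,
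\begin{equation}\label{induct}
\text{the distance between $\alpha$ and $\beta$ is at most }t+D(L',H').
\end{equation}

Let $N^+(v)$ be the set of neighbors $w$ of $v$ such that $\alpha(w)$ conflicts with $\beta(v)$. Let $N^-(v)$ be the set of neighbors $w$ such that $\beta(w)$ conflicts with $\alpha(v)$, and let $d^\pm(v):=|N^\pm(v)|$. These are the neighborhoods in the color-shift digraph of~\cite{CCC}. We have $w\in N^+(v)$ if and only if $v\in N^-(w)$, and interchanging $\alpha$ with $\beta$ interchanges $N^+$ with $N^-$. A color in $L(v)$ is \emph{safe} if it conflicts with neither $\alpha(w)$ nor $\beta(w)$ for any neighbor $w$ of $v$.

\begin{lemma}\label{safe}
If $d^+(v)+d^-(v)\geq4$, then $v$ has a safe color.
\end{lemma}
\begin{proof}
For every neighbor $w$ of $v$, assign $\alpha(w)$ to one of the two edges $vw$ of $G^2$ and $\beta(w)$ to the other. Each of these $2\deg(v)$ edges forbids at most one color in $L(v)$, and at least four of them forbid $\alpha(v)$ or $\beta(v)$. So at most $2\deg(v)-4$ other colors are forbidden, while $L(v)$ has at least $2\deg(v)-3$ other colors.
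\end{proof}

\begin{lemma}\label{single}
Every vertex can be settled in two steps.
\end{lemma}
\begin{proof}
If $v$ has a safe color, give it this color in both $\alpha$ and $\beta$. Otherwise, by Lemma~\ref{safe} and symmetry, we may assume that $d^+(v)\leq1$. In $\alpha$, recolor the vertex in $N^+(v)$, if there is one. Its new color does not conflict with $\beta(v)$, because the conflicts along an edge form a matching. Now give $v$ the color $\beta(v)$.
\end{proof}

For subcubic graphs, this argument appears in~\cite{DM}, as does the recoloring along a short directed path in the next proof. Call $(\alpha,\beta)$ \emph{irreducible} if $G$ is nonempty and no nonempty set $X$ can be settled in $\frac32|X|$ steps. For an irreducible pair, $\alpha(v)\neq\beta(v)$ and $d^\pm(v)\geq1$ for all $v$, since otherwise $v$ can be settled in one step.

\begin{lemma}\label{couples}
Let $(L,H)$ be a list cover and let $(\alpha,\beta)$ be irreducible. If $N^+(v)=\{w\}$, then $N^-(w)=\{v\}$ and $d^+(w)=2$. If $N^-(w)=\{v\}$, then $N^+(v)=\{w\}$ and $d^-(v)=2$.
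\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement. Suppose that $w$ has a safe color. Give $w$ this color in both colorings, and then give $v$ the color $\beta(v)$. This settles $\{v,w\}$ in three steps, which is impossible. Hence $d^+(w)+d^-(w)\leq3$ by Lemma~\ref{safe}, and it remains to rule out $d^+(w)=1$.

Suppose that $N^+(w)=\{y\}$, and start from $\alpha$. If $y=v$, then recolor $w$ arbitrarily, give $v$ the color $\beta(v)$, and give $w$ the color $\beta(w)$. If $y\neq v$, then recolor $y$ arbitrarily. Since $y$ is adjacent to $w$, its new color differs from $\alpha(w)=\beta(v)$, as well as from $\alpha(y)=\beta(w)$. So we can give $w$ the color $\beta(w)$ and then $v$ the color $\beta(v)$. In both cases $\{v,w\}$ is settled in three steps; a contradiction.
\end{proof}

\begin{lemma}\label{threehalves}
If $(L,H)$ is a list cover, then $D(L,H)\leq 3n/2$.
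\end{lemma}
\begin{proof}
By~\eqref{induct} and induction on $n$, it is enough to show that no pair $(\alpha,\beta)$ is irreducible. Suppose that $(\alpha,\beta)$ is irreducible.

If $N^+(v)=\{w\}$, call $(v,w)$ a \emph{couple} with \emph{tail} $v$ and \emph{head} $w$. By Lemma~\ref{couples}, $N^-(w)=\{v\}$, and $(d^-,d^+)$ equals $(2,1)$ at $v$ and $(1,2)$ at $w$. So the couples are pairwise disjoint. Call a vertex \emph{single} if it lies in no couple. By Lemma~\ref{couples}, a single vertex has $d^+,d^-\geq2$, so it has a safe color. A \emph{unit} is a couple or a single vertex, and a single vertex is both the tail and the head of its unit. Observe that
\begin{equation}\label{headtail}
\text{if $w$ is the head of a unit, then every $y\in N^+(w)$ is the tail of a unit.}
\end{equation}
Indeed, otherwise $y$ is the head of a couple. Then $w\in N^-(y)$ is the tail of that couple, and so is not a head.

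For a unit $P$, let $a(P)$ be the $\alpha$-color of its tail and $b(P)$ the $\beta$-color of its head. Fix a color $c$ that equals $a(P)$ or $b(P)$ for some $P$. Let $A$, $B$, and $C$ be the unions of the units $P$ with
\[
a(P)=c\neq b(P),\qquad a(P)\neq c=b(P),\qquad\text{and}\qquad a(P)=c=b(P),
\]
respectively. All units in $C$ are couples. Interchanging $\alpha$ with $\beta$ interchanges heads with tails, and hence $A$ with $B$. So we may assume that $|A|\leq|B|$. We will settle the nonempty set $X:=A\cup B\cup C$.

A color in $L(z)$ is \emph{harmless} for $z$ if it differs from $\beta(y)$ for all neighbors $y$ of $z$. Safe colors and $\beta(z)$ are harmless. We change $\alpha$ in four stages. Apart from the colors called temporary below, vertices receive only harmless colors. Consequently, a vertex $z$ can be given $\beta(z)$ as soon as all of $N^+(z)$ has been recolored, provided that no neighbor of $z$ holds $\beta(z)$ as a temporary color.

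\medskip
{\bf Stage 1:} Give each single vertex in $A$ a safe color. This is possible because these vertices all have $\alpha$-color $c$ and so are pairwise nonadjacent.

\medskip
{\bf Stage 2:} Treat the couples $(v,w)$ in $A$ one at a time. Recolor $w$ with any available temporary color. It differs from $\alpha(w)=\beta(v)$, so we can give $v$ the color $\beta(v)$. By~\eqref{headtail}, the two vertices of $N^+(w)$ are tails. Their $\alpha$-color is $\beta(w)\neq c$, so they are not in $A$ and both still have this color. Also, the current color of $v$ equals $\beta(v)$. Hence the current colors and the $\beta$-colors of the neighbors of $w$ take at most $2\deg(w)-2$ values in all. By~\eqref{rich}, we can give $w$ a color different from all of these. This color is harmless.

\medskip
{\bf Stage 3:} Treat all couples in $C$ together. Their tails are pairwise nonadjacent, having $\alpha$-color $c$. So are their heads, having $\beta$-color $c$. For a couple $(v,w)$ in $C$ we have $N^+(w)=\{v,y\}$ for some $y$, and no tail in $C$ other than $v$ and $y$ is adjacent to $w$. Recolor $w$ with a temporary color; if $y\in C$, choose it different from $\beta(y)$. This is possible: if $y\in C$, then $y$ is a tail and both $v$ and $y$ still have color $c$, so the neighbors of $w$, together with $\alpha(w)$ and $\beta(y)$, exclude at most $\deg(w)+1$ colors.

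When all heads in $C$ have been recolored, none of them holds the $\beta$-color of an adjacent tail in $C$. So we can give every tail in $C$ its $\beta$-color. Now every tail of a unit $P$ with $a(P)=c$ has been recolored. By~\eqref{headtail}, we can give every head in $C$ the color $c$.

\medskip
{\bf Stage 4:} By~\eqref{headtail} again, we can give every head in $B$ the color $c$. Then give the tail of every couple in $B$ its $\beta$-color.

\medskip
Now all vertices of $X$ have their $\beta$-colors, except possibly the heads in $A$. The colors of these heads are harmless, and adjacent heads have distinct colors. So, starting from $\beta$, we can give them the same colors one by one. This settles $X$.

We used at most two steps for each single vertex in $A$, four for each couple in $A$, three for each couple in $C$, and one for each vertex in $B$. The total is at most
\[
2|A|+|B|+\tfrac32|C|\leq\tfrac32|X|,
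\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$, in the same way as~\cite{CCC}. If $G$ has no edges, then $n$ steps suffice. Otherwise, take a vertex $v$ in a smallest vertex cover, so that $\tau(G-v)=\tau(G)-1$. By Lemma~\ref{single} and~\eqref{induct},
\[
D(L,H)\leq2+(n-1)+(\tau(G)-1)=n+\tau(G).
\]

Now let $(L,H)$ be a list cover. If $\mu(G-v)<\mu(G)$ for some $v$, then the same computation applies with $\mu$ in place of $\tau$. Otherwise, we use Gallai's lemma (see~\cite{LP}): if $F$ is a connected graph and $\mu(F-v)=\mu(F)$ for all $v\in V(F)$, then $|V(F)|=2\mu(F)+1$. It applies to every component $F$ of $G$. By Lemma~\ref{threehalves}, $F$ can be recolored in at most $\lfloor\frac32|V(F)|\rfloor=|V(F)|+\mu(F)$ steps. Summing over the components completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{two}}

We will force almost all parking vertices of a large clique to form a clique in $M$. They then need distinct colors, and making a color available costs almost one extra step elsewhere.

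Recall that the affine plane of prime order $q$ has $q^2$ points and $q^2+q$ lines. Every line has $q$ points, every point is on $q+1$ lines, and any two points are on exactly one line. The following estimate is proved in the appendix.

\begin{lemma}\label{lines}
Every nonempty set $X$ of points is disjoint from at most $q^3/|X|$ lines.
\end{lemma}

Fix an integer $r\geq3$ such that $4/r<\varepsilon$ and $\frac{r(m+1)}{rm+1}>1+\frac1m-\varepsilon$. Let $q$ be a large prime; asymptotic notation refers to $q\to\infty$ with $m$ and $r$ fixed. Let $K$ be the set of points of the affine plane of order $q$. For every line, create $r$ \emph{bundles}, and write $\ell(Q)$ for the line of a bundle $Q$. Each bundle $Q$ has its own $m$ vertices $u_{Q,1},\ldots,u_{Q,m}$ and its own $m+1$ \emph{labels} $c_{Q,0},\ldots,c_{Q,m}$. Let $U$ be the set of all vertices $u_{Q,i}$.

Let $G$ be the graph on $K\cup U$ in which $K$ is a clique, $U$ is independent, and all edges between $K$ and $U$ are present. Since $|U|=rm(q^2+q)\geq|K|$,
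\[
\mu(G)=\tau(G)=q^2\qquad\text{and}\qquad\Delta(G)=q^2-1+rm(q^2+q).
\]

For $v\in K$, the list $L(v)$ consists of two colors $\alpha(v)$, $\beta(v)$ and the colors $(v,c_{Q,i})$ for all bundles $Q$ with $v\notin\ell(Q)$ and all $0\leq i\leq m$. Exactly $q^2-1$ lines miss $v$, so this list has size
\[
k:=2+r(m+1)(q^2-1).
\]
For $u\in U$, the list $L(u)$ consists of $\alpha(u)$, $\beta(u)$, and $k-2$ further colors. The conflicts are exactly the following.
\begin{enumerate}
\item Colors $(v,c)$ and $(v',c)$ with $v\neq v'$ and the same label $c$ conflict.
\item If $u=u_{Q,i}$ and $v\in\ell(Q)$, then $\alpha(u)$ conflicts with $\beta(v)$, and $\beta(u)$ with $\alpha(v)$.
\item If $u=u_{Q,i}$ and $v\in K\setminus\ell(Q)$, then $\alpha(u)$ conflicts with $(v,c_{Q,0})$, and $\beta(u)$ with $(v,c_{Q,i})$.
\end{enumerate}
The conflicts along each edge form a matching. So this is a $k$-fold cover, and $\alpha$ and $\beta$ are colorings. The ratio $k/\Delta(G)$ tends to $\frac{r(m+1)}{rm+1}>1$, so $k$ satisfies the required inequality for large $q$.

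Consider a sequence of $n+E$ steps from $\alpha$ to $\beta$. We may assume that $E<2q^2$. Let $R$ be the set of vertices in $U$ that do not jump. Let $K_1$ and $K_2$ be the sets of vertices in $K$ that jump and that park, respectively. All other vertices in $K$ are recolored at least three times, so
\begin{equation}\label{excess}
E\geq|R|+|K_2|+2(q^2-|K_1|-|K_2|)=2q^2-2|K_1|-|K_2|+|R|.
\end{equation}
In particular, $|R|\leq E<2q^2$.

\begin{lemma}\label{K1}
$|K_1|\leq2q^2/r$.
\end{lemma}
\begin{proof}
Each $v\in K_1$ is joined to $U$ by $rm(q+1)$ swap edges. Since $v$ jumps, their other ends lie in $R$. Each vertex in $R$ is incident with $q$ swap edges. Thus $rm(q+1)|K_1|\leq q|R|<2q^3$.
\end{proof}

\begin{lemma}\label{K2}
$|K_2|\leq\big(1+\frac1m\big)|R|+O(q^{3/2})$.
\end{lemma}
\begin{proof}
Let $X$ consist of the $\lceil q^{3/2}\rceil$ vertices $v\in K$ with the smallest values of $t^+(v)$. Let $Y$ consist of the $\lceil q^{3/2}\rceil$ vertices $v\in K$ with the largest values of $t^-(v)$. Put $W:=K_2\setminus(X\cup Y)$. Call a bundle \emph{good} if its line meets both $X$ and $Y$. By Lemma~\ref{lines}, at most $2rq^{3/2}$ bundles are not good.

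Suppose that a vertex $u$ of a good bundle $Q$ jumps at step $t$. Choose $x\in\ell(Q)\cap X$ and $y\in\ell(Q)\cap Y$. Since $ux$ and $uy$ are swap edges, Lemma~\ref{timing}(b) gives $t^-(y)<t<t^+(x)$. By the choice of $X$ and $Y$,
\begin{equation}\label{middle}
t^-(w)<t^-(y)<t<t^+(x)<t^+(w)\quad\text{for all }w\in W.
\end{equation}
So $u$ is adjacent in $M$ to every vertex of $W$. At least one such $u$ exists, because for large $q$ the good bundles contain at least $r(q^2+q-2q^{3/2})\geq2q^2>|R|$ vertices. Hence, by~\eqref{middle}, the intervals $I(w)$, $w\in W$, have a common point, and $W$ is a clique in $M$.

By Lemma~\ref{timing}(a), the colors $p(w)$, $w\in W$, have pairwise distinct labels. Suppose that $p(w)=(w,c_{Q,i})$ for a good bundle $Q$; then $w\notin\ell(Q)$. If $i\geq1$, then $p(w)$ conflicts with $u_{Q,i}^*$, so $u_{Q,i}\in R$ by Lemma~\ref{timing}(a) and the previous paragraph. If $i=0$, then for the same reason all $m$ vertices of $Q$ are in $R$. Thus at most $|R|+|R|/m$ labels of good bundles are used on $W$. The other bundles have at most $2r(m+1)q^{3/2}$ labels in all. Since $|K_2|\leq|W|+2\lceil q^{3/2}\rceil$, the lemma follows.
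\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemma~\ref{K2}, $|R|\geq\frac m{m+1}|K_2|-O(q^{3/2})$. Together with~\eqref{excess}, Lemma~\ref{K1}, and $|K_2|\leq q^2$, this gives
\[
E\geq2q^2-\frac{4q^2}{r}-\frac{|K_2|}{m+1}-O(q^{3/2})\geq\Big(2-\frac1{m+1}-\frac4r\Big)q^2-O(q^{3/2}).
\]
Since $4/r<\varepsilon$ and $\tau(G)=q^2$, the required bound holds for all large primes $q$.
\end{proof}

\section{On ordinary colorings}

In this section we derive Corollary~\ref{ordinary}. The upper bound in (a) is a special case of Theorem~\ref{main}. The lower bound comes from a construction in~\cite{CCC}, which we recall.

Fix a maximum matching of $G$, and write $v'$ for the partner of a matched vertex $v$. Form $\widehat G$ from $G$ by adding the edge $u'v'$ for every edge $uv$ with both ends matched. Then $\Delta(\widehat G)\leq2\Delta-1\leq k$. If $G$ is connected and $n\neq2\Delta$, then $\widehat G$ is connected and is not $K_{k+1}$. As $k\geq3$, Brooks' theorem gives a proper $k$-coloring $\alpha$ of $\widehat G$. Let $\beta(v):=\alpha(v')$ for matched $v$. Since $k\geq\Delta+2$, this extends greedily to a proper coloring $\beta$ of $G$ that differs from $\alpha$ at every vertex. All edges of the matching are swap edges, so at least $n+\mu(G)$ steps are needed. This proves (a).

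For (b), note that $\Delta+2\leq k\leq2\Delta-2$ implies $\Delta\geq4$. We need a version of Lemma~\ref{example} with bounded degrees. Call $(\alpha(v),\beta(v))$ the \emph{type} of a vertex $v$, and build a graph $F$ as follows.
\begin{enumerate}
\item For every ordering $c_1,\ldots,c_k$ of $[k]$, take a path $x_1\ldots x_{k-1}$ in which $x_i$ has type $(c_{i+1},c_i)$. Add a vertex $u$ of type $(c_1,c_k)$ adjacent to $x_{k-1}$ and to all $x_i$ with $i$ odd.
\item For every two distinct colors $a$ and $b$, take one long even cycle $C_{\{a,b\}}$ whose vertices have types $(a,b)$ and $(b,a)$ alternately.
\item For every vertex $y$ created in item~1, of type $(a,b)$ say, add a vertex $y'$ of type $(b,a)$. Join $y'$ to $y$ and to one vertex of type $(a,b)$ on $C_{\{a,b\}}$, using each vertex of the cycle at most once.
\end{enumerate}
Both $\alpha$ and $\beta$ are proper. The vertices $u$ have degree $\lceil k/2\rceil+1\leq\Delta$, and all other vertices have degree at most $4$. Any two pairs of colors are both consecutive in some ordering, so $F$ is connected. The edges $yy'$, together with alternate edges of the cycles, form a perfect matching of swap edges.

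\begin{lemma}\label{gadget}
The distance between the $k$-colorings $\alpha$ and $\beta$ of $F$ is at least $\frac32|V(F)|+1$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of steps to which~\eqref{tight} applies. Exactly half of the vertices of $C_{\{a,b\}}$ jump, and no two of them are adjacent. So they are precisely the vertices of one type on this cycle. Direct the pair $\{a,b\}$ from $a$ to $b$ if this type is $(b,a)$. This defines a tournament on $[k]$, and every tournament has a directed Hamiltonian path. Let $c_1\ldots c_k$ be such a path, and consider the vertices $x_1,\ldots,x_{k-1},u$ created for this ordering.

Each $x_i'$ is joined by a swap edge to a cycle vertex of type $(c_{i+1},c_i)$, which jumps. So $x_i'$ does not jump, and by~\eqref{tight}, $x_i$ jumps. Since $\beta(x_{i+1})=\alpha(x_i)$, Lemma~\ref{timing}(b) shows that $x_1,\ldots,x_{k-1}$ jump in this order. The types of those $x_i$ that are adjacent to $u$ contain all $k$ colors. Moreover, $\beta(x_1)=\alpha(u)$ and $\alpha(x_{k-1})=\beta(u)$. By Lemma~\ref{trap}, $u$ is recolored at least three times, contrary to~\eqref{tight}.
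\end{proof}

It remains to pass to regular graphs. Take any number of copies of $F$, and in the $j$th copy add $j$ to all colors modulo $k$. Fix a vertex $y'$ of $F$, which has degree $2$, and join its copies by a path in the order of $j$. The result is connected and has maximum degree at most $\Delta$. As long as the graph is not $\Delta$-regular, take two copies of it, add $1$ modulo $k$ to all colors in the second, and join the two copies of every vertex of degree less than $\Delta$. Both colorings stay proper, and the process ends with a connected $\Delta$-regular graph $G$.

The vertex set of $G$ is partitioned into $n/|V(F)|$ copies of $F$, each carrying $\alpha$ and $\beta$ up to a common permutation of the colors. A sequence of steps on $G$ restricts to a sequence of steps on every copy. By Lemma~\ref{gadget},
\[
D_k(G)\geq\Big(\frac32+\frac1{|V(F)|}\Big)n,
\]
which proves (b).

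\section*{Appendix}

Lemma~\ref{lines} is a standard expansion property of finite planes (compare~\cite{Al}), and we include its short proof. Let $x:=|X|$. Summing over all lines $\ell$, we have
\[
\sum_\ell|\ell\cap X|=x(q+1)\qquad\text{and}\qquad\sum_\ell|\ell\cap X|^2=x(q+1)+x(x-1)=x(x+q).
\]
By the Cauchy--Schwarz inequality, at least $x(q+1)^2/(x+q)$ lines meet $X$. So the number of lines disjoint from $X$ is at most
\[
q(q+1)-\frac{x(q+1)^2}{x+q}=\frac{(q+1)(q^2-x)}{x+q}\leq\frac{(q+1)q^2}{x+q}\leq\frac{q^3}{x},
\]
where the last inequality is equivalent to $x\leq q^2$.\qed

\end{document}
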